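\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\br}{\mathrm{Br}\,}
\newcommand{\brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\pic}{\mathrm{Pic}\,}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
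\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\sico}{\mathrm{sc}}
\newcommand{\uni}{\mathrm{u}}
\newcommand{\f}{\mathrm{f}}

\title{Rational points on homogeneous spaces: reduction to finite stabilizers without the fibration axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demarche and Lucchini Arteche reduced the study of homogeneous spaces of connected linear groups to that of homogeneous spaces of $\SL_n$ with finite stabilizers, for properties subject to three axioms. We remove the restrictive one, which concerns fibrations, for a large class of groups over any field of characteristic $0$: their homogeneous spaces are stable retracts of homogeneous spaces of $\SL_n$ with finite stabilizers. For an arbitrary group we obtain the reduction for the existence of points of odd degree. Over a number field, and for an arbitrary group, we turn the reduction into an equivalence, which covers the Hasse principle with no approximation hypothesis.

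\textbf{Keywords:} homogeneous spaces, gerbes, torsors, absolute Galois groups, Hasse principle.

\textbf{MSC 2020:} 11E72, 14M17, 14G12, 14E08.
\end{abstract}

\section{Introduction}\label{sec intro}

Let $k$ be a number field, with set of places $\Omega_k$, and let $X$ be a smooth geometrically integral $k$-variety. Put $X(k_\Omega)=\prod_{v\in\Omega_k}X(k_v)$. The Hasse principle and weak approximation are the implications
\begin{gather}
X(k_\Omega)\neq\emptyset\ \Rightarrow\ X(k)\neq\emptyset,\tag{HP}\label{HP}\\
X(k)\neq\emptyset\ \Rightarrow\ \overline{X(k)}=X(k_\Omega).\tag{WA}\label{WA}
\end{gather}
We denote by (BMHP) and (BMWA) the same implications with the Brauer--Manin set $X(k_\Omega)^{\brnr}$ in place of $X(k_\Omega)$.

A conjecture of Colliot-Th\'el\`ene predicts (BMHP) and (BMWA) when $X$ is a homogeneous space of a connected linear group. Sansuc \cite{San} proved it for torsors and Borovoi \cite{Bor96} for connected stabilizers. For homogeneous spaces of $\SL_n$ with finite stabilizers, Harpaz and Wittenberg \cite{HW} settled the supersolvable case, a recent preprint of Demeio \cite{Dem} treats the solvable case, and Boughattas and Neftin \cite{BN} obtained some non-solvable families. For general finite stabilizers even real approximation is open, cf.~\cite{HLL}.

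The special role of finite stabilizers is explained by a theorem of Demarche and Lucchini Arteche, which extends \cite{LA15}. Let $K$ be any field of characteristic $0$. They call a property $P$ of $K$-varieties \emph{good} if it obeys the following rules on varieties birational to homogeneous spaces:
\begin{itemize}
\item[(i)] $P$ is a stable birational invariant;
\item[(ii)] $P$ passes from the source to the target of a morphism that has a section;
\item[(iii)] $P$ passes from the target to the source of a surjective morphism whose fibres are homogeneous spaces of simply connected groups, with connected stabilizers having no nontrivial geometric characters.
\end{itemize}
Given a homogeneous space $X$ of a connected linear group, they construct in \cite[Thm.~5.2]{DLA} a homogeneous space $X'$ of $\SL_n$ with finite stabilizers such that $P(X')\Rightarrow P(X)$ for every good $P$.

Axioms (i) and (ii) are usually easy to check. Axiom (iii) is much stronger: it requires that $P$ be insensitive to torsors under simply connected groups. As observed in \cite[\S5]{DLA}, over a number field with a real place it already excludes (BMHP) and the property of having a rational point. The latter is also excluded over any field carrying an anisotropic quadratic form of dimension $5$.

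The aim of this article is to dispense with (iii). We first single out a class of groups.

\begin{defi}\label{def admissible}
The following groups are called \emph{basic}:
\begin{itemize}
\item[(a)] $\GL_1(A)$ and $\UU(A,\tau)$, for $A$ a central simple algebra and $\tau$ a unitary involution;
\item[(b)] $\SL_1(A)$ and $\SU(A,\tau)$, if the odd part of the index of $A$ is squarefree;
\item[(c)] the absolutely almost simple, simply connected groups of type $B_n$, $C_n$, $D_n$ (not trialitarian) and $G_2$;
\item[(d)] the quasi-split absolutely almost simple, simply connected groups of type other than $E_8$.
\end{itemize}
A connected linear $K$-group is \emph{admissible} if its maximal reductive quotient is a quotient of a product of Weil restrictions of basic groups.
\end{defi}

All adjoint groups of classical type are admissible, and so are all quasi-split groups without a factor $E_8$.

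\begin{thm}[Consequence of Theorem \ref{main thm}]\label{thm intro}
Let $K$ be a field of characteristic $0$ and let $X$ be a homogeneous space, with arbitrary stabilizers, of an admissible $K$-group. There exist a homogeneous space $X'$ of $\SL_{n,K}$ with finite stabilizers and a rational map $X'\times\A^m\dashrightarrow X$ admitting a rational section. Hence $P(X')\Rightarrow P(X)$ for every property $P$ satisfying {\rm (i)} and {\rm (ii)}. Moreover $X(L)\neq\emptyset\Leftrightarrow X'(L)\neq\emptyset$ for every field $L/K$.
\end{thm}

Thus one finite embedding problem decides, over all extensions of $K$ at once, whether $X$ has a point. We do not know whether Theorem \ref{thm intro} holds for every connected linear group. In that generality we prove its last assertion up to extensions of odd degree. Over number fields we have a result for all groups, which moreover goes in both directions.

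\begin{thm}[Consequence of Theorem \ref{thm nf}]\label{thm intro nf}
Let $X$ be a homogeneous space of a connected linear group over a number field $k$, with geometric stabilizer $\bar H$. There exists a homogeneous space $X'$ of $\SL_{n,k}$, whose geometric stabilizer is an extension of $\pi_0(\bar H)$ by a finite metabelian group, with the following property. Over every finite extension of $k$, each of the conditions below holds for $X$ if and only if it holds for $X'$: having a rational point; having a point at a given place; having a nonempty Brauer--Manin set; \eqref{HP}; \eqref{WA}; {\rm (BMHP)}; {\rm (BMWA)}.
\end{thm}

In neither theorem can one ask for $X$ and $X'$ to be stably birational, so axiom (ii) cannot be removed as well (Proposition \ref{prop sharp}).

For $X=\SL_n/H$, Theorem \ref{thm intro} follows from the reduction of torsors to finite subgroups due to Chernousov, Gille and Reichstein \cite{CGR}; see also Lucchini Arteche \cite{LA17}, who treats nonabelian $2$-cohomology. The difficulty lies in the groups that are not special. For these one must show that the \emph{triviality} of a torsor induced from a finite group can be read on the absolute Galois group. The model is the Witt ring, which is determined by Galois theory thanks to Witt's chain equivalence theorem, cf.~Min\'a\v{c} and Spira \cite{MiS}. Our main new ingredient, Theorem \ref{thm chain}, is a substitute for chain equivalence that is valid at the prime $2$ for every reductive group. It rests on an elementary fact about pairs of involutions, familiar from the theory of symmetric spaces (cf.~\cite{Mat}). At odd primes we use known theorems on the Rost invariant, and we assemble the primes by a theorem of Black \cite{Bla}. The proof of Theorem \ref{thm intro nf} is independent of this. It follows the steps of \cite{DLA}, with a coflasque resolution in place of Ono's lemma and an additional step at the real places.

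The text is organized as follows. Section \ref{sec prel} fixes the language of gerbes and of stable retracts. In Section \ref{sec pres} we present points of gerbes by finite gerbes and compare two presentations of the same point. Section \ref{sec torsors} applies this to torsors. The main theorem is stated and proved in Section \ref{sec main}, and Section \ref{sec nf} deals with number fields.

\section{Preliminaries}\label{sec prel}

Throughout, $K$ is a field of characteristic $0$, with algebraic closure $\bar K$ and absolute Galois group $\Gamma_K$. Varieties are smooth and geometrically integral. For a linear group $H$ we write $H^\circ$ for the identity component, $H^\f=H/H^\circ$, $H^\uni$ for the unipotent radical, $H^\red=H^\circ/H^\uni$, $H^\tor$ for the largest toric quotient of $H^\circ$, and $H^\ssu=\ker(H^\circ\to H^\tor)$. The adjoint and simply connected groups attached to $H^\red$ are $H^\ad$ and $H^\sico$.

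A connected linear group is unirational. Therefore the rational points of any of its homogeneous spaces are Zariski dense as soon as there is one.

\subsection{Gerbes and homogeneous spaces}

We refer to \cite[\S\S2--3]{DLA} for the following facts. A \emph{$K$-gerbe} $\cG$ will always be algebraic with linear stabilizers. We view it as an algebraic stack, so that it has points over every field $L/K$. It is described by an extension
\[1\to H(\bar K)\to\cE\to\Gamma_K\to1,\]
where $H$ is a linear $\bar K$-group, called the \emph{group} of $\cG$, on which $\cE$ acts by semi-algebraic automorphisms. For $y\in\cG(L)$, the $L$-group $\aut(y)$ is a form of $H$. We write $BG$ for the gerbe of torsors under a $K$-group $G$.

If $H$ is finite, we call the gerbe \emph{finite} and identify it with the profinite group $E=\cE$. A point $z\in E(L)$ is then a continuous homomorphism $\Gamma_L\to E$ over $\Gamma_K$, and a morphism from $E$ to another gerbe is a continuous homomorphism of extensions.

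Every gerbe $\cG$ has an injective morphism $\rho:\cG\to B\SL_n$ \cite[Prop.~3.1]{DLA}. Let $a:\cG\to BG$ be any morphism, with $G$ connected. We denote by $X(a)$ the variety of points $y$ of $\cG$ equipped with trivializations of the torsors $a(y)$ and $\rho(y)$. It is a homogeneous space of $G\times\SL_n$ with gerbe $\cG$, in particular with geometric stabilizer $H$ \cite[Prop.~3.2]{DLA}. For $G=1$ we write $X_\cG$. The map $X(a)\to X_\cG$ is the $G$-torsor defined by $a$.

The stable birational class of $X(a)$ does not depend on $\rho$. Indeed, the variety attached to a pair $(\rho_1,\rho_2)$ is a torsor under a special linear group over each of those attached to $\rho_1$ and $\rho_2$. Likewise, a homogeneous space with gerbe $\cG$ of a special $K$-rational group is stably birational to $X_\cG$ \cite[Cor.~3.5]{DLA}. We call this the no-name lemma.

\subsection{Stable retracts}

\begin{defi}
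We write $X\prec Y$, and call $X$ a \emph{stable retract} of $Y$, if there is a dominant morphism from an open subset of some $Y\times\A^m$ to $X$ whose generic fibre has a Zariski dense set of $K(X)$-points.
\end{defi}

Thanks to the density requirement, this relation is transitive and depends only on the stable birational classes of $X$ and $Y$. It is compatible with products. If $X\prec Y$ are homogeneous spaces and $P$ satisfies (i) and (ii), then $P(Y)\Rightarrow P(X)$.

\begin{lem}\label{lem lift}
Let $f:\cG'\to\cG$ and $a:\cG\to BG$ be morphisms of gerbes, with $G$ connected. Put $L=K(X(a))$ and let $y\in\cG(L)$ be the image of the generic point. If $y$ lifts to $\cG'(L)$, then $X(a)\prec X(af)$.
\end{lem}

\begin{proof}
Choose an injective morphism $\rho':\cG'\to B\SL_{n'}$ and construct $X(af)$ with the pair $(\rho f,\rho')$. We get a surjective morphism $X(af)\to X(a)$. Its generic fibre classifies the lifts $y'$ of $y$ together with a trivialization of $\rho'(y')$, and is a homogeneous space of $\aut(y)\times\SL_{n'}$. It has an $L$-point by Hilbert's Theorem 90. It is connected because $X(af)$ is integral, hence geometrically connected. It is therefore homogeneous under $\aut(y)^\circ\times\SL_{n'}$, and its $L$-points are dense.
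\end{proof}

\section{Presenting a point by a finite gerbe}\label{sec pres}

In this section and the next, $L/K$ is a field extension in which $K$ is algebraically closed. Let $\cQ(L)$ be the set of quotients $E=\Gamma_L/N$, where $N$ is normal in $\Gamma_L$ and open in $\Gamma_{L\bar K}$. These are finite $K$-gerbes, and they form a cofiltered system with limit $\Gamma_L$. Each of them has a canonical point $x\in E(L)$.

\begin{defi}
A \emph{presentation} of a point $y\in\cG(L)$ is a morphism $a:E\to\cG$, with $E\in\cQ(L)$, such that $a(x)\simeq y$.

Suppose we are given finitely many morphisms defined on members of $\cQ(L)$. A statement about their values at a point $z$ holds \emph{eventually} if there is some $E\in\cQ(L)$, dominating their sources, such that it holds for every field $L'/K$ and every $z\in E(L')$.
\end{defi}

Note that $L'$ need not contain $L$. The two fields are related only through their Galois groups.

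\subsection{Existence of presentations}

The following is a pointwise version, for gerbes, of the results of \cite{CGR} and \cite{LA17}.

\begin{pro}\label{prop existence}
Every point $y\in\cG(L)$ of a $K$-gerbe has a presentation.
\end{pro}

\begin{proof}
It is enough to lift $y$ along a morphism from a finite gerbe, since the image of $\Gamma_L$ in that gerbe belongs to $\cQ(L)$. We argue by induction on the dimension of the group $H$ of $\cG$, which we may assume positive.

Suppose that $H^\circ$ is semisimple. The pairs $(y',T)$, where $y'$ is a point of $\cG$ and $T$ is a maximal torus of $\aut(y')$, form a gerbe $\cG_T$. Its group is the normalizer of a maximal torus of $H$, which has smaller dimension. Since $\aut(y)$ has a maximal torus defined over $L$, the point $y$ lifts to $\cG_T$ and we are done.

Otherwise, let $A$ be the last nontrivial term of the derived series of the radical of $H$. It is connected, commutative and characteristic. By induction, the image of $y$ in the quotient gerbe $\cG/A$ lifts to a finite gerbe $E$. After pulling back, we may assume that $\cG$ is given by an extension of $E$ by $A(\bar K)$. Its class in $H^2(E,A(\bar K))$ is torsion and $A(\bar K)$ is divisible, so the class comes from $H^2(E,A[m])$ for some $m\geq 1$. We obtain finite subgerbes $E_{mr}\subset\cG$ for $r\geq1$, extensions of $E$ by $A[mr]$.

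Let $A_y\subset\aut(y)$ be the $L$-form of $A$. The fibre of $E_m\to\cG$ over $y$ is a torsor under $A_y/A_y[m]\simeq A_y$. If $\xi\in H^1(L,A_y)$ is its class, then the fibre of $E_{mr}\to\cG$ has class $r\xi$. As $\xi$ is torsion, $y$ lifts to some $E_{mr}$.
\end{proof}

\subsection{A chain lemma at the prime 2}

We shall use twice the following theorem of Steinberg, cf.~\cite[Thm.~1.8]{DM}. If $\theta$ is an automorphism of finite order of a connected reductive group $C$ in characteristic $0$, then $(C^\theta)^\circ$ is reductive, and the centralizer in $C$ of a maximal torus of $(C^\theta)^\circ$ is a maximal torus of $C$. An \emph{involution} is an element of order exactly $2$.

\begin{lem}\label{lem one inv}
Let $E$ be a finite gerbe which is a pro-$2$ group, acting continuously by semi-algebraic automorphisms on a connected reductive $\bar K$-group $C$. Then $E$ stabilizes a maximal torus of $C$. If $C$ is not a torus, then $E$ fixes an involution of $C^\ad(\bar K)$.
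\end{lem}

\begin{proof}
We may assume that $C$ is adjoint and nontrivial, and we argue by induction on $\dim C$. Let $F$ be the image in $\aut(C)$ of the kernel of $E\to\Gamma_K$. If $F=1$, the action defines a $K$-form of $C$, which has a maximal $K$-torus. Otherwise the pro-$2$ group $E$ centralizes an involution $\theta$ of the finite $2$-group $F$. The proper subgroup $(C^\theta)^\circ$ is reductive and $E$-stable, so it has an $E$-stable maximal torus. The centralizer of this torus in $C$ is an $E$-stable maximal torus.

Finally, if $T$ is an $E$-stable maximal torus, then $E$ fixes a nontrivial element of $T[2]$.
\end{proof}

\begin{lem}\label{lem two inv}
Let $C$ be a connected semisimple $L$-group and let $\theta_1,\theta_2\in C(L)$ be involutions. There exist a unipotent element $w\in C(L)$ and a maximal $L$-torus of $C$ normalized by both $\theta_1$ and $w\theta_2w^{-1}$.
\end{lem}

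\begin{proof}
Let $\theta_1\theta_2=su$ be the Jordan decomposition, and let $w\in C(L)$ be the unipotent square root of $u$. Conjugation by either $\theta_i$ inverts $\theta_1\theta_2$, hence also $s$, $u$ and $w$. Therefore
\[\theta_1\cdot w\theta_2w^{-1}=\theta_1\theta_2u^{-1}=s.\]
The connected centralizer $D$ of $s$ is reductive of maximal rank, contains $s$ in its centre, and is normalized by $\theta_1$. Let $T$ be the centralizer in $D$ of a maximal $L$-torus of $(D^{\theta_1})^\circ$. This is a maximal $L$-torus of $C$, which contains $s$ and is normalized by $\theta_1$. It is thus normalized by $w\theta_2w^{-1}=\theta_1s$.
\end{proof}

\begin{thm}\label{thm chain}
Assume that $\Gamma_L$ is a pro-$2$ group. Let $\cG$ be a $K$-gerbe whose group $H$ has reductive identity component. If $a_1$ and $a_2$ are presentations of the same point $y\in\cG(L)$, then eventually $a_1(z)\simeq a_2(z)$.
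\end{thm}

\begin{proof}
Write $a_1\approx a_2$ for the conclusion. This is an equivalence relation, and it is preserved by composition with a morphism of gerbes. We may assume that $a_1$ and $a_2$ have the same source $E$. We argue by induction on $\dim H$.

\emph{Suppose first that $H^\circ=T$ is a torus}, possibly trivial. The two homomorphisms $a_1x,a_2x:\Gamma_L\to\cE$ become conjugate, over $\bar L$, by an element of $H(\bar L)=T(\bar L)H(\bar K)$. After conjugating $a_1$ by an element of $H(\bar K)$, we may assume that they are conjugate by an element of $T(\bar L)$. Then $a_2=c\cdot a_1$ for a continuous cocycle $c:E\to T(\bar K)$, where $E$ acts through $a_1$.

Every point $z\in E(L')$ defines an $L'$-form $T_z$ of $T$ and a class $z^*c\in H^1(L',T_z)$. If this class vanishes, then $a_1(z)\simeq a_2(z)$. We know that $x^*c=0$.

Let $m$ be the order of the image of $E$ in the automorphism group of the character lattice of $T$. Then $m$ kills $H^1(L',T_z)$ for every $z$, so the Kummer map $H^1(L',T_z)\to H^2(L',T_z[m])$ is injective. It sends $z^*c$ to $z^*\delta c$, where $\delta c\in H^2(E,T[m])$ is the coboundary of $c$. The class $\delta c$ dies on $\Gamma_L$, hence on some member of $\cQ(L)$. Thus eventually $z^*c=0$.

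\emph{Suppose now that $H^\circ$ is not a torus.} Along with the gerbe $\cG_T$ of pairs $(y',T)$, consider two further stacks:
\begin{itemize}
\item the stack $\cG_\theta$ of pairs $(y',\theta)$, with $\theta$ an involution of $\aut(y')^\ad$;
\item the stack $\cG_{T,\theta}$ of triples $(y',T,\theta)$ such that $\theta$ normalizes $T$.
\end{itemize}
In a linear group in characteristic $0$, the involutions form a finite disjoint union of open orbits under the identity component. We apply this to $H^\ad$ and to the normalizer of one of its maximal tori. It shows that both stacks are finite disjoint unions of gerbes over finite extensions of $K$. As $K$ is algebraically closed in $L$, a component that has an $L$-point is a $K$-gerbe. The groups of $\cG_T$ and of the components of $\cG_\theta$ have reductive identity components of dimension less than $\dim H$, so the induction hypothesis applies to them.

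By Lemma \ref{lem one inv}, each $a_i$ lifts to a morphism $\tilde a_i:E\to\cG_\theta$. This is a presentation of $(y,\theta_i)$ for some involution $\theta_i\in\aut(y)^\ad(L)$. Unipotent elements of $\aut(y)^\ad(L)$ lift to $\aut(y)(L)$, so conjugating $\theta_2$ by such an element does not change the isomorphism class of $(y,\theta_2)$. By Lemma \ref{lem two inv}, we may thus assume that $\theta_1$ and $\theta_2$ normalize one maximal $L$-torus $T$ of $\aut(y)$.

By Proposition \ref{prop existence}, the point $(y,T,\theta_i)\in\cG_{T,\theta}(L)$ has a presentation $\tilde b_i$. Let $b_i$ be its composite with $\cG_{T,\theta}\to\cG$. Both $\tilde a_i$ and the image of $\tilde b_i$ in $\cG_\theta$ present $(y,\theta_i)$, so $a_i\approx b_i$ by induction. The images of $\tilde b_1$ and $\tilde b_2$ in $\cG_T$ both present $(y,T)$, so $b_1\approx b_2$. Altogether $a_1\approx b_1\approx b_2\approx a_2$.
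\end{proof}

\section{Trivializing a torsor on a finite gerbe}\label{sec torsors}

We keep the extension $L/K$ and make no assumption on $\Gamma_L$. We shall use the following known results, which hold over every field of characteristic $0$.

\begin{itemize}
\item[(R)] Let $G$ be of type (d) in Definition \ref{def admissible}, or let $G=\SL_1(A)$ with $A$ of squarefree index. There is a normalized cohomological invariant $H^1(-,G)\to H^3(-,\Q/\Z(2))$ with trivial kernel over every field. In the first case this is the Rost invariant, and we need it only for the exceptional types, trialitarian $D_4$ included; see Garibaldi \cite{Gar} and the earlier results recalled there. In the second case it is $\lambda\mapsto(\lambda)\cup[A]$, by Merkurjev and Suslin \cite[Thm.~12.2]{MS}.
\item[(Z)] A torsor under $\UU(A,\tau)$ that is trivial over an extension of odd degree is trivial (Bayer-Fluckiger and Lenstra \cite{BL}). A torsor under a group of type (b), (c) or (d) that has a zero-cycle of degree $1$ is trivial (Black \cite{Bla}).
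\end{itemize}

\begin{lem}\label{lem H3}
Let $E$ be a finite gerbe, $a:E\to BG$ a morphism, and $\iota$ an invariant of $G$-torsors with values in $H^3(-,\Q/\Z(2))$. There exists $r\in H^3(E,\Q/\Z(2))$ such that $\iota(a(z))=z^*r$ for every field $L'/K$ and every $z\in E(L')$.
\end{lem}

\begin{proof}
Recall that $X_E$ is a homogeneous space of some $\SL_n$. Let $V$ be the variety of $n\times(n+2)$ matrices of rank $n$, and put $Y=(X_E\times V)/\SL_n$. The natural morphism $Y\to E$ is surjective on points over every field. The variety $V_{\bar K}$ is a pro-\'etale Galois cover of $Y$ with group $E$, and it is the complement of a closed subset of codimension $3$ in an affine space. The Hochschild--Serre spectral sequence therefore gives $H^3(Y,\Q/\Z(2))=H^3(E,\Q/\Z(2))$, and a transfer argument shows that $\CH^2(Y)$ is torsion.

The value of $\iota$ at the generic point of $Y$ is unramified on $Y$, and it specializes to the value of $\iota$ at every point \cite[Part~I, \S\S11--12]{GMS}. Now Bloch--Ogus theory \cite{BO} provides an exact sequence
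\[H^3(Y,\Q/\Z(2))\to H^0(Y,\mathcal H^3(\Q/\Z(2)))\to\CH^2(Y)\otimes\Q/\Z,\]
whose last term vanishes. This gives the class $r$.
\end{proof}

\begin{thm}\label{thm torsors}
Let $G$ be a connected reductive $K$-group and let $a:E\to BG$ be a presentation of the trivial torsor over $L$.
\begin{enumerate}
\item Eventually, $a(z)$ becomes trivial over an extension of odd degree.
\item If $G$ is a product of Weil restrictions of basic groups, then eventually $a(z)$ is trivial.
\end{enumerate}
\end{thm}

\begin{proof}
For a prime $p$, consider the statement
\begin{equation}
\text{eventually, $a(z)$ is trivial over an extension of degree prime to $p$.}\tag{$*_p$}
\end{equation}
Let $S=\Gamma_{L_p}$ be a Sylow $p$-subgroup of $\Gamma_L$, and let $K_p$ be the algebraic closure of $K$ in $L_p$. Then $\Gamma_{K_p}$ is a pro-$p$ group, and $a$ induces a presentation $a_p$ of the trivial torsor relative to $L_p/K_p$. We claim that $(*_p)$ holds as soon as $a_p(z)$ is eventually trivial.

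Indeed, suppose that $a_p$ is trivial at all points of $S/N_p\in\cQ(L_p)$. We enlarge $E=\Gamma_L/N$ so that $N\cap S\subset N_p$. The image $\bar S$ of $S$ in $E$ is a Sylow subgroup of $E$, and it is a finite $K_p$-gerbe dominating $S/N_p$. Let $z\in E(L')$, and let $\Gamma_{L'_p}$ be a Sylow $p$-subgroup of $\Gamma_{L'}$. Its image under $z$ lies in a conjugate of $\bar S$. This means that, for a suitable $K$-embedding of $K_p$ into $L'_p$, the restriction of $z$ to $L'_p$ comes from a point of $\bar S$. Hence $a(z)$ is trivial over $L'_p$, and so over a finite subextension. This proves the claim.

For $p=2$, we apply Theorem \ref{thm chain} over $K_2$ to $a_2$ and to the constant presentation of the trivial torsor. This gives $(*_2)$, which is assertion 1.

For assertion 2 we may treat the factors of $G$ one at a time. For a factor $R_{K_1/K}(G_1)$, Shapiro's lemma allows us to replace $K$, $L$, $G$ by $K_1$, $L\otimes_KK_1$, $G_1$. Here we use that every member of $\cQ(L\otimes_KK_1)$ is dominated by the base change of a member of $\cQ(L)$. So let $G$ be basic. In type (a), we conclude by Hilbert's Theorem 90, or by $(*_2)$ and (Z).

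In the other types, we check $(*_p)$ for odd $p$. A group of type (c) has no nontrivial torsor over a field whose absolute Galois group is pro-$p$, so there is nothing to prove for it. A group of type (b) becomes, over $K_p$, the group $\SL_1$ of an algebra of index $1$ or $p$. Thus (R) applies to $G_{K_p}$ in all the remaining cases. Let $r$ be the class attached to $a_p$ by Lemma \ref{lem H3}. It dies on $\Gamma_{L_p}$, because $a_p(x)$ is trivial, hence it dies on some member of $\cQ(L_p)$. By (R), the torsor $a_p(z)$ is eventually trivial, and $(*_p)$ follows.

The morphism $a$ is given by a continuous cocycle $E\to G(\bar K)$. This cocycle is trivial on an open normal subgroup, say of index $d$. So every $a(z)$ is trivial over an extension of degree dividing $d$. Applying $(*_p)$ to the finitely many primes dividing $d$, we see that eventually $a(z)$ has a zero-cycle of degree $1$. We conclude by (Z).
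\end{proof}

\section{Statement and proof of the main theorem}\label{sec main}

\begin{thm}\label{main thm}
Let $K$ be a field of characteristic $0$, $G$ a connected linear $K$-group and $X$ a homogeneous space of $G$.
\begin{enumerate}
\item If $G$ is admissible, then $X$ is a stable retract of a homogeneous space $X'$ of $\SL_{n,K}$ with finite stabilizers.
\item For any $G$, there is a homogeneous space $X'$ of $\SL_{n,K}$ with finite stabilizers such that, for every field $L'/K$,
\[X(L')\neq\emptyset\ \Rightarrow\ X'(L')\neq\emptyset\ \Rightarrow\ X_{L'}\text{ has a closed point of odd degree.}\]
\end{enumerate}
\end{thm}

In assertion 1 there are rational maps $X\dashrightarrow X'$ and $X'\times\A^m\dashrightarrow X$. Since the points of a homogeneous space are dense when they exist, $X$ and $X'$ have points over the same fields. This gives Theorem \ref{thm intro}. It applies for instance to the local-global principle with respect to any family of overfields of $K$, and to weak approximation with respect to any family of absolute values.

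\begin{proof}[Proof of Theorem \ref{main thm}]
We proceed in four steps.

\paragraph*{Step 0: Passage to a torsor over a gerbe.}
Choose a surjection $\Pi\to G^\red$ with $\Pi$ connected reductive. If $G$ is admissible, we take for $\Pi$ a product of Weil restrictions of basic groups. By the Levi decomposition, $X$ is a homogeneous space of $G'=G^\uni\rtimes\Pi$. Let $\cG$ be its gerbe, let $a':\cG\to BG'$ be the natural morphism, and let $a:\cG\to B\Pi$ be the induced one. The map $X(a')\to X$ is a torsor under $\SL_n$, and $X(a')\to X(a)$ is a torsor under $G^\uni$. Thus $X$ and $X(a)$ are stably birational and have points over the same fields. We replace $X$ by $X(a)$.

\paragraph*{Step 1: Proof of assertion 2.}
Let $L=K(X)$ and let $y\in\cG(L)$ be the image of the generic point. The torsor $a(y)$ is trivial by construction. By Proposition \ref{prop existence}, the point $y$ has a presentation $f:E\to\cG$, and $af$ is then a presentation of the trivial $\Pi$-torsor. By Theorem \ref{thm torsors}, after enlarging $E$, every torsor $af(z)$ is trivial over an extension of odd degree. This is the second implication for $X'=X_E$. The first holds because $X_E(L)\neq\emptyset$, that is, there is a rational map $X\dashrightarrow X_E$.

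From now on $G$ is admissible.

\paragraph*{Step 2: We have $X\prec X_E\times\Pi$.}
By Theorem \ref{thm torsors}, we may now assume that all the torsors $af(z)$ are trivial. Taking for $z$ the generic point of $X_E$, we find that the $\Pi$-torsor $X(af)\to X_E$ is generically trivial. So $X(af)$ is birational to $X_E\times\Pi$. On the other hand, $X\prec X(af)$ by Lemma \ref{lem lift}.

\paragraph*{Step 3: We have $\Pi\prec X_{E'}$ for some finite gerbe $E'$.}
This step is needed because $\Pi$ need not be stably rational. There is, however, a homomorphism $\Pi\to U$ inducing an isomorphism of adjoint groups, where $U$ is a connected reductive group that is rational over $K$. It suffices to check this for a basic group.
\begin{itemize}
\item In the classical types, take for $U$ the group $\GL_1(A)$, or the unitary, symplectic or special orthogonal group of the underlying algebra with involution \cite[\S26]{KMRT}. The last three are rational by the Cayley transform.
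\item In type (d), the group itself is rational, since its big cell is the product of an affine space and a quasi-trivial torus.
\item In type $G_2$, the group itself is rational as well, since the variety of maximal tori is rational and so is every torus of dimension $2$, cf.~\cite{Vos}.
\end{itemize}

Let $Z$ be the variety of maximal tori of $\Pi$. It is a homogeneous space of both $\Pi$ and $U$, and we have a morphism $\cN_\Pi\to\cN_U$ between the corresponding gerbes. Let $\mathbf T\subset\Pi\times Z$ be the tautological torus over $Z$. It is $U$-equivariant, and its total space is birational to $\Pi$. Its character lattice is a module over a finite quotient of the extension defining $\cN_U$. Embedding this lattice in a permutation lattice, we obtain a $U$-equivariant exact sequence of groups of multiplicative type over $Z$,
\[1\to\mathbf S\to\mathbf Q\to\mathbf T\to1,\]
where the fibres of $\mathbf Q$ are quasi-trivial tori.

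Let $\cN'_U$ be the gerbe of pairs formed by a point of $\cN_U$ and a torsor under the corresponding form of $\mathbf S$. Define $\cN'_\Pi$ in the same way. We have a commutative square
\[\begin{array}{ccc}
\cN'_\Pi&\xrightarrow{\ g\ }&\cN'_U\\
{\scriptstyle b}\big\downarrow\ &&\ \big\downarrow{\scriptstyle u}\\
B\Pi&\longrightarrow&BU.
\end{array}\]
The fibre of the natural map $X(u)\to Z$ over the generic point $\eta$ is a homogeneous space of $\SL_n$ with gerbe $B\mathbf S_\eta$. By the no-name lemma it is stably birational to $\mathbf Q_\eta/\mathbf S_\eta=\mathbf T_\eta$. Hence $X(u)$ is stably birational to $\Pi$.

Put $L_1=K(X(u))$. The generic point of $X(u)$ yields a point $t\in Z(L_1)$ and a torsor under $\mathbf S_t$. These data define a point $y_1\in\cN'_\Pi(L_1)$. The torsor $b(y_1)$ is trivial, and $g(y_1)$ is the image of the generic point in $\cN'_U$. By Proposition \ref{prop existence} and Theorem \ref{thm torsors}, the point $y_1$ has a presentation $f':E'\to\cN'_\Pi$ such that all the $\Pi$-torsors $bf'(z)$ are trivial. The $U$-torsors $ugf'(z)$ are then trivial too. As in Step 2, we get $X(u)\prec X_{E'}\times U$. Since $U$ is rational, $\Pi\prec X_{E'}$.

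\medskip
Steps 2 and 3 give $X\prec X_E\times X_{E'}$. By the no-name lemma, this product is stably birational to a homogeneous space of a single special linear group, with the same finite stabilizers. This proves assertion 1.
\end{proof}

For a group that is not admissible, only a small part of axiom (iii) is still needed.

\begin{cor}\label{cor weak iii}
Let $X$ be a homogeneous space of any connected linear $K$-group $G$. Let $G_0$ be the product of those almost $K$-simple factors of $G^\sico$ that are not Weil restrictions of basic groups. There is a homogeneous space $X'$ of $\SL_{n,K}$ with finite stabilizers such that $P(X')\Rightarrow P(X)$ for every property $P$ that satisfies {\rm (i)} and {\rm (ii)}, and satisfies {\rm (iii)} for torsors under $G_0$.
\end{cor}

\begin{proof}
In Step 0, take for $\Pi$ the product of $G^\sico$ and a quasi-trivial torus. Then $\Pi=G_0\times\Pi_1$ with $\Pi_1$ admissible. If $a_1:\cG\to B\Pi_1$ is induced by $a$, then $X(a)\to X(a_1)$ is a torsor under $G_0$. It remains to apply Theorem \ref{main thm} to $X(a_1)$.
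\end{proof}

Stable retracts cannot be replaced by stable birational equivalences.

\begin{pro}\label{prop sharp}
Suppose that $K$ has a Galois extension with group $W=Q_8\times\Z/3\Z$, as every number field does. Then some $K$-torus of dimension $4$ is not stably birational to any homogeneous space of $\SL_{n,K}$ with finite stabilizers.
\end{pro}

\begin{proof}
We use a representation pointed out by Serre \cite[\S13.1]{Ser}. Let $W$ act on the space $V$ of rational Hamilton quaternions, $Q_8$ by left multiplication and $\Z/3\Z$ by right multiplication. Then $V\otimes\mathbb C$ is the sum of two distinct faithful irreducible representations $\chi$ and $\bar\chi$ of dimension $2$. Every nontrivial subgroup of $W$ contains a nontrivial central element, so it has no nonzero invariants in $\chi$. Hence $\chi$ has even multiplicity in every permutation representation, and $V$ is not a difference of permutation representations of $W$. Taking invariants under the kernel of $\Gamma_K\to W$, we see that the same is true for $\Gamma_K$.

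For a variety $Y$ with smooth compactification $Y^c$, the class of $\pic\bar Y^c\otimes\Q$ modulo permutation representations is a stable birational invariant. By the exact sequence
\[0\to\bar K[Y]^*/\bar K^*\to\mathrm{Div}_{\bar Y^c\setminus\bar Y}(\bar Y^c)\to\pic\bar Y^c\to\pic\bar Y\to0,\]
this class is $0$ for a homogeneous space of $\SL_n$ with finite stabilizers. It is $-[V]\neq0$ for a torus whose character group is a lattice in $V$.
\end{proof}

\begin{rem}
Admissibility is used in the proof of Theorem \ref{main thm} at three places: for $(*_p)$ with $p$ odd, for the passage from zero-cycles to points, and for the existence of $U$. We do not know how to avoid it. For the split group of type $E_8$, for instance, the second point is Serre's question on torsors that have a zero-cycle of degree~$1$.
\end{rem}

\section{Number fields: the reduction as an equivalence}\label{sec nf}

Let $k$ be a number field. In this section the group $G$ is arbitrary.

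\begin{defi}
A smooth surjective morphism of $k$-varieties $f:Y\to X$ is \emph{almost trivial} if, for every field $L/k$, the fibre $Z$ over any $L$-point is geometrically integral and satisfies the following conditions:
\begin{itemize}
\item the map $\br L\to\brnr Z$ is surjective;
\item if $L$ is a finite extension of a non-archimedean completion of $k$, then $Z(L)\neq\emptyset$;
\item if $L$ is a number field, then $Z$ satisfies \eqref{HP} and \eqref{WA}.
\end{itemize}
It is \emph{arithmetically trivial} if moreover $Y(k_v)\to X(k_v)$ is surjective for every real place $v$. Two varieties are \emph{arithmetically equivalent} if they are linked by a chain of arithmetically trivial morphisms, in either direction.
\end{defi}

Both classes of morphisms are stable under pullback and under finite extensions of $k$. A torsor under a special $k$-rational group is arithmetically trivial.

\begin{lem}\label{lem equiv}
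Let $f:Y\to X$ be arithmetically trivial. Each condition listed in Theorem \ref{thm intro nf} holds for $X$ if and only if it holds for $Y$.
\end{lem}

\begin{proof}
The map $f$ is surjective on local points, hence on rational points by \eqref{HP} in the fibres. By the implicit function theorem and \eqref{WA} in the fibres, the closure of $Y(k)$ in $Y(k_\Omega)$ is the preimage of the closure of $X(k)$. It remains to see that $Y(k_\Omega)^{\brnr}$ is the preimage of $X(k_\Omega)^{\brnr}$. For this we show that $f^*:\brnr X\to\brnr Y$ is surjective.

Let $\beta\in\brnr Y$. The condition on the generic fibre gives $\beta=f^*\alpha$ for some $\alpha\in\br k(X)$, defined on a dense open subset $X_0$. For almost all $v$, the class $\beta$ vanishes on $Y(k_v)$, so $\alpha$ vanishes on $X_0(k_v)$. By Harari's theorem \cite[Thm.~2.1.1]{Har}, a class with this property is unramified.
\end{proof}

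\begin{thm}\label{thm nf}
Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with geometric stabilizer $\bar H$. Then $X$ is arithmetically equivalent to a homogeneous space $X'$ of $\SL_{n,k}$ whose geometric stabilizer is an extension of $\bar H^\f$ by a finite metabelian group. If $k$ is totally imaginary, ``metabelian'' can be replaced by ``abelian''.
\end{thm}

\begin{proof}
We shall use the following construction, which already appeared in Lemma \ref{lem lift}. Let $Y$ be a homogeneous space of a group $J$ with gerbe $\cG$, and let $\cG'\to\cG$ be a morphism. An injection $\cG'\to B\SL_{n'}$ then gives a homogeneous space $Y'$ of $J\times\SL_{n'}$ with gerbe $\cG'$, and a morphism $Y'\to Y$. If $\cG'\to\cG$ is surjective, the fibres of $Y'\to Y$ are homogeneous spaces of $\SL_{n'}$ whose gerbes are the fibres of $\cG'\to\cG$.

\paragraph*{Step 0: Choice of the group.}
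Replacing $G$ by a central extension by a torus does not change $\bar H^\f$. Using a flasque resolution of $G^\red$ \cite[\S3]{CT}, we may therefore assume that $G^\ssu$ is simply connected and that $G^\tor$ is quasi-trivial. We then pull $G$ back along the norm map $R_{k(\sqrt{-1})/k}(G^\tor)\to G^\tor$, whose kernel is a torus. After this, $G^\tor(k_v)$ is connected for every real $v$, so the map $G(k_v)\to G^\tor(k_v)$ is surjective.

\paragraph*{Step 1: Removing $\bar H^\ssu$.}
Let $\cG_1$ be the quotient of the gerbe of $X$ by $\bar H^\ssu$. Step 1 of the proof of \cite[Thm.~5.2]{DLA} provides equivariant morphisms
\[X\longleftarrow Y\xrightarrow{\ q\ }X_1.\]
Here $Y$ is homogeneous under $G\times\SL_n$ and is an $\SL_n$-torsor over $X$, while $X_1$ is homogeneous under the special group $J=G^\tor\times\SL_n$ and has gerbe $\cG_1$. The fibres of $q$ are homogeneous spaces of $G^\ssu$ with geometric stabilizer $\bar H^\ssu$.

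The morphism $q$ is almost trivial. The conditions over local fields and number fields are theorems of Borovoi, see \cite[\S7]{Bor93} and \cite[Prop.~3.4]{Bor96}. For the condition on Brauer groups, note that a geometric fibre has only constant units and has trivial Picard group. Its unramified Brauer group is trivial by a theorem of Bogomolov, cf.~\cite[\S9]{CTS07}.

Let $v$ be real. By Step 0, the set $q(Y(k_v))$ is stable under $J(k_v)$. It is thus the preimage in $X_1(k_v)$ of a set $\Sigma_v$ of isomorphism classes in $\cG_1(k_v)$.

\paragraph*{Step 2: Adding a coflasque torus.}
Put $T=\bar H^\tor$. The finite gerbe $E^\f=\cG_1/T$ acts on the character lattice $\hat T$ through a finite group $W$. By \cite[Lemme~3]{CTS77}, there is an exact sequence of $W$-lattices
\[0\to\hat R\to\hat Q\to\hat T\to0,\]
where $\hat Q$ is a permutation lattice and $H^1(W',\hat R)=0$ for every subgroup $W'\subset W$. In particular $T_2=R\times T$ is equivariantly isogenous to $Q$. Let $\cG_2=R\rtimes\cG_1$, and let $X_2\to X_1$ be the morphism attached to $\cG_2\to\cG_1$.

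The fibre over a point $z\in X_1(L)$ is $\SL_{n'}/R_z$, where $R_z$ is the corresponding $L$-form of $R$. It has a rational point. It is geometrically rational, with constant units and geometric Picard group $\hat R$. Since $H^1(L,\hat R)=0$, its unramified Brauer group is $\br L$. Over a local field we have $H^1(L,R_z)=0$ by Tate--Nakayama duality, so the local points of the fibre form a single orbit of $\SL_{n'}$. Weak approximation for the fibres thus follows from weak approximation for $\SL_{n'}$. Hence $X_2\to X_1$ is arithmetically trivial.

\paragraph*{Step 3: Passage to a finite gerbe.}
We argue as in Step 4 of the proof of \cite[Thm.~5.2]{DLA}. The class of $\cG_2$ in $H^2(E^\f,T_2(\bar k))$ comes from $T_2[m]$ for some $m$. Choose an equivariant isogeny $T_2\to Q$ whose kernel $A$ contains $T_2[m]$. We get a finite subgerbe $E_3\subset\cG_2$, which is an extension of $E^\f$ by $A$. It corresponds to a morphism $X_3\to X_2$ between homogeneous spaces of the same group. The fibres are torsors under the forms of $T_2/A=Q$ given by homomorphisms to $W$, and these are quasi-trivial tori. So $X_3\to X_2$ is arithmetically trivial.

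\paragraph*{Step 4: Imposing the real conditions.}
Complex conjugations are self-centralizing in $\Gamma_k$, and those attached to distinct places are not conjugate. Therefore the pairs $(v,z)$, with $v$ real and $z$ an isomorphism class in $E_3(k_v)$, define pairwise distinct conjugacy classes of involutions $c_{v,z}\in E_3$. There are finitely many of them. Choose a finite quotient $\bar E$ of $E_3$ in which they remain distinct and nontrivial.

Call $(v,z)$ \emph{bad} if the image of $z$ in $\cG_1(k_v)$ is not in $\Sigma_v$. Consider the finite $E_3$-set
\[I=\{\pm\sqrt2\}\times\coprod_{(v,z)\text{ bad}}\bar E/\langle c_{v,z}\rangle.\]
Every $z\in E_3(L)$ makes $I$ into a $\Gamma_L$-set, that is, into an \'etale $L$-algebra $A_z$, and this algebra contains $\sqrt2$. For $v$ real and $z\in E_3(k_v)$, the algebra $A_z$ has a real factor if and only if $c_{v,z}$ fixes a point of $I$. This happens if and only if $(v,z)$ is bad.

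Let $E_4$ be the extension of $E_3$ by $\mu_2^I$ defined by the diagonal image of $(-1,-1)\in H^2(k,\mu_2)$ in $H^2(E_3,\mu_2^I)$. Let $X_4\to X_3$ be the associated morphism. A fibre $Z$ lying over $z\in E_3(L)$ has an $L$-point if and only if $A_z$ splits the quaternion algebra $(-1,-1)$. In that case $Z$ is stably rational, being stably birational to $R_{A_z/L}(\mathbb G_{\mathrm m}/\mu_2)$. We draw three consequences.
\begin{itemize}
\item The variety $Z$ becomes stably rational over $L(Z)$. A smooth compactification of $Z$ thus has trivial geometric Brauer group, and its geometric Picard group is a stably permutation module. So $\br L\to\brnr Z$ is surjective.
\item The algebra $(-1,-1)$ splits over every non-archimedean local field containing $\sqrt2$. So $Z$ has a point when $L$ is non-archimedean local.
\item When $L$ is a number field, $Z$ satisfies \eqref{HP} by the Albert--Brauer--Hasse--Noether theorem, and \eqref{WA} by stable rationality.
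\end{itemize}
Hence $X_4\to X_3$ is almost trivial. For $v$ real, the image of $X_4(k_v)$ in $X_3(k_v)$ is exactly the preimage of $\Sigma_v$.

\paragraph*{Step 5: Conclusion.}
Consider the chain
\[X\leftarrow Y\leftarrow Y\times_{X_1}X_2\leftarrow Y\times_{X_1}X_3\leftarrow Y\times_{X_1}X_4\rightarrow X_4.\]
The first three arrows are arithmetically trivial, and the last two are almost trivial. For $v$ real, the varieties $Y\times_{X_1}X_3$ and $X_4$ have the same image in $X_3(k_v)$, namely the preimage of $\Sigma_v$. The last two arrows are therefore surjective on real points, so they are arithmetically trivial as well.

Finally, $X_4$ is homogeneous under a special $k$-rational group $J_4$. If $a:E_4\to BJ_4$ is the natural morphism, then $X(a)$ is an $\SL_n$-torsor over $X_4$ and a $J_4$-torsor over $X'=X_{E_4}$. Thus $X$ is arithmetically equivalent to $X'$. The kernel of $E_4\to E^\f$ is an extension of $A$ by $\mu_2^I$, and $I$ is empty if $k$ is totally imaginary.
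\end{proof}

\end{document}
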